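# Limit Theory and Sharp Rates for Horospherical Depth on Hadamard Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horospherical depth, introduced by Jiang, Chang and Mostajeran, extends Tukey's depth to Hadamard manifolds. Outside symmetric spaces, its sample version has only been known to be consistent. We determine how fast it converges for laws with bounded density. If the volume of balls grows at most exponentially and the tails are light, then horoballs form a Donsker class and the depth satisfies a functional central limit theorem in every dimension $d$. For compactly supported laws and $d\le3$, no geometric hypothesis is needed. For $d\ge5$, the rate on an arbitrary Hadamard manifold is $o(n^{-2/d})$, and in negative curvature the sample Busemann median converges at rate $o(n^{-1/d})$. Both bounds are sharp, even for a smooth law supported in a ball of constant curvature. No other estimator of the median improves the exponent: for $d\ge3$, its worst-case minimax exponent in negative curvature is exactly $1/\max\{d,4\}$.

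## 1. Introduction

### 1.1 The Euclidean benchmark

Inference with Tukey's depth rests on the fact that halfspaces form a Vapnik–Chervonenkis (VC) class. The sample depth converges uniformly at rate $n^{-1/2}$, and Massé [13] identified its limit. Under suitable symmetry, the Tukey median has the same rate [1].

General convex sets behave differently. Their entropy in a ball of $\mathbb R^d$ has order $\varepsilon^{-(d-1)/2}$ [3], and for $d\ge4$ the empirical measure converges on them only at rate $n^{-2/(d+1)}$ [6, 8].

### 1.2 The manifold problem and related work

Let $X$ be a Hadamard manifold with visual boundary $\partial X$ and Busemann functions $B_\xi$. Jiang, Chang and Mostajeran [10] define the *horospherical depth*
$$
D(z;P)=\inf_{\xi\in\partial X}P(H^+_{\xi,z}),\qquad H^+_{\xi,z}=\{x:B_\xi(x)\ge B_\xi(z)\}.
$$
Its maximizers form the *Busemann median* $\mu_*(P)$. They prove convexity of the depth regions, a centerpoint theorem, and consistency. On symmetric spaces of noncompact type, they show that the class $\mathcal H^+$ of all sets $H^+_{\xi,z}$ is VC. Elsewhere their argument gives no rate. They pose rates and a functional central limit theorem as an open problem [10, Section 10.3].

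The same obstacle appears for other intrinsic depths. The root-$n$ bound of Dai and López-Pintado [5] assumes an entropy condition, and those of Louvet and Paindaveine [12] concern particular spaces. On a general Hadamard manifold, $B_\xi$ has no formula and need not depend smoothly on $\xi$. It is therefore unclear whether horoballs behave like halfspaces or like arbitrary convex sets.

### 1.3 The complexity of horospheres

Three mechanisms decide the question.

First, the difference of two distinct Busemann functions has no critical point, and it is constant along the flow of the sum of their gradients. It is thus controlled locally by its values on a sphere of dimension $d-2$. This saves one dimension compared with convex sets.

Second, the position of a ray at time $T$ determines its Busemann function near the origin, up to a term with Lipschitz constant $O(1/T)$. The number of distinguishable positions is controlled by volume growth.

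Third, very fast volume growth leaves room for arbitrarily many small perturbations of the metric far from the data. Each acts as a lens and prints a prescribed pattern on a horosphere passing through the data. The sample depth then selects a pattern that fits the noise.

### 1.4 Main contributions and scope

Table 1 lists the results for compactly supported laws with bounded density. The rates for the median also require $\operatorname{Sec}_X<0$ and a density bounded below near the median. The first row extends to laws with a sufficiently large exponential moment.

**Table 1.** Scope of the main results.

| Geometry | Sample depth | Sample median | Lower bound |
|---|---|---|---|
| At most exponential volume growth | $O(n^{-1/2})$, with CLT | $O(n^{-1/4})$ | Theorem 5.3 ($d\ge3$) |
| Arbitrary, $d\le3$ | $O(n^{-1/2})$, with CLT | $O(n^{-1/4})$ | Theorem 5.3 ($d=3$) |
| Arbitrary, $d=4$ | $o(n^{-1/2}\log n)$ | $o(n^{-1/4}\sqrt{\log n})$ | Up to the logarithm |
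| Arbitrary, $d\ge5$ | $o(n^{-2/d})$ | $o(n^{-1/d})$ | Theorem 6.1 |

The first row covers every Hadamard manifold with Ricci curvature bounded below. This includes all homogeneous ones and all universal covers of closed nonpositively curved manifolds.

### 1.5 Organization

Section 2 fixes notation, and Section 3 bounds the entropy of Busemann functions. Sections 4 and 5 treat the depth and the median. Section 6 gives the main lower bound, and Section 7 lists what remains open. Complete proofs are in the appendices.

## 2. Busemann functions and distant points

Throughout, $X$ is a smooth Hadamard manifold of dimension $d\ge2$ with origin $o$, and $B_\xi(o)=0$. Let $U_r$ be the closed ball of radius $r$ about $o$, and let $V(r)=\operatorname{vol}U_r$. The unit-speed ray from $x$ to $\xi$ is $\gamma_{x,\xi}$.

We use the following standard facts [2, 9]. Each $B_\xi$ is convex and $C^2$, with $\nabla B_\xi(x)=-\dot\gamma_{x,\xi}(0)$. In particular, the gradient at one point determines $\xi$. The distance between asymptotic rays is nonincreasing, and $\exp_x^{-1}$ is $1$-Lipschitz. The next statement is essentially contained in [9].

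**Proposition 2.1.**

1. If $d(q,\gamma_{x,\xi}(T))\le a<T$, then $|\nabla B_\xi-\nabla d(\cdot,q)|\le 2a/T$ at $x$.
2. If $q=\gamma_{x,\xi}(T)$, then $\|\operatorname{Hess}B_\xi-\operatorname{Hess}d(\cdot,q)\|\le1/T$ at $x$.
3. The map $\xi\mapsto B_\xi$ is continuous into $C^2_{\rm loc}(X)$.

From [10, Theorems 3.2 and 5.4] we use that the depth regions are convex and that $\max_zD(z;Q)\ge1/(d+1)$ for every law $Q$. Taking $\xi$ opposite to $z$ as seen from $o$ gives
$$
D(z;Q)\le Q\{x:d(o,x)\ge d(o,z)\}.\tag{1}
$$
Hence a law supported in $U_R$ has all its medians in $U_R$.

For the empirical measure $P_n$ of an i.i.d. sample from $P$,
$$
\sup_z|D(z;P_n)-D(z;P)|\le\Delta_n:=\sup_{H\in\mathcal H^+}|P_n(H)-P(H)|.
$$
Probabilities and expectations are outer where necessary.

**Example (Hyperbolic coordinates).** We parametrize the hyperboloid model of $\mathbb H^d$ by $x\in\mathbb R^d$, with $x_0=\sqrt{1+|x|^2}$ and $o=0$. Then $B_\zeta(x)=\log(x_0-\zeta\cdot x)$ for $\zeta\in S^{d-1}$.

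## 3. Metric entropy of Busemann functions

Let $N_R(\varepsilon)$ be the least number of sets of diameter at most $\varepsilon$, in the supremum norm on $U_R$, needed to cover $\{B_\xi:\xi\in\partial X\}$.

**Theorem 3.1 (Entropy).** Let $R\ge1$.

1. As $\varepsilon\to0$, one has $\log N_R(\varepsilon)=o(\varepsilon^{-(d-2)/2})$ if $d\ge3$, and $\log N_R(\varepsilon)=O(\log(1/\varepsilon))$ if $d=2$.
2. There is $C=C(d)$ such that, for all $T\ge3R$ and $\varepsilon>0$,
$$
\log N_R(\varepsilon)\le\log\bigl(CV(T+1)\bigr)+CV(R+1)\Bigl(1+\frac R{T\varepsilon}\Bigr)^d.
$$

Under exponential volume growth, the choice $T\asymp\varepsilon^{-d/(d+1)}$ gives entropy $O(\varepsilon^{-d/(d+1)})$. In every dimension this exponent is below $1$, which is the threshold in the bracketing central limit theorem for sets.

## 4. Empirical convergence and the central limit theorem

**Theorem 4.1 (Rates on every Hadamard manifold).** Uniformly over laws supported in a given ball and satisfying a given density bound,
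$$
\mathbb E\Delta_n=\begin{cases}O(n^{-1/2}),&d\le3,\\ o(n^{-1/2}\log n),&d=4,\\ o(n^{-2/d}),&d\ge5.\end{cases}
$$

**Assumption 1.** The law $P$ has a bounded density, and one of the following holds.

- (a) $d\le3$ and $P$ has compact support.
- (b) $V(r)\le Ce^{hr}$ for some $C,h>0$, and $\int e^{\lambda d(o,x)}\,dP(x)<\infty$ for some $\lambda>(d+1)h$.

Let $\Xi(z)$ be the set of directions attaining $D(z;P)$. Let $\mathbb G$ be the centered Gaussian process on $\mathcal H^+$ with covariance $P(H\cap H')-P(H)P(H')$.

**Theorem 4.2 (Functional central limit theorem).** Under Assumption 1, $\mathcal H^+$ is $P$-Donsker, $\mathbb E\Delta_n=O(n^{-1/2})$, and
$$
\sqrt n\bigl(D(z;P_n)-D(z;P)\bigr)\rightsquigarrow\min_{\xi\in\Xi(z)}\mathbb G(H^+_{\xi,z}).
$$
The convergence holds for finite-dimensional distributions, and in $L^q(\nu)$ for every finite Borel measure $\nu$ and $1\le q<\infty$. It also holds in $\ell^\infty(K)$ for every compact set $K$ on which $\Xi(z)$ is a singleton. On such a set the limit is Gaussian.

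**Remark.** The limit has the form found by Massé [13]. He showed that, already in $\mathbb R^d$, weak convergence in the supremum norm can fail without a restriction on $K$.

## 5. Rates for the Busemann median

**Proposition 5.1 (Shape of the peak).** Let $\mu\in\mu_*(P)$, and suppose that $P$ has a density bounded below by a positive constant near $\mu$. Then there is $c>0$ such that the following hold for all $z$.

1. If $\operatorname{Sec}_X<0$, then $D(\mu;P)-D(z;P)\ge c\min\{1,d(z,\mu)^2\}$.
2. If $0$ is interior to the convex hull of $\{\nabla B_\xi(\mu):\xi\in\Xi(\mu)\}$, then $D(\mu;P)-D(z;P)\ge c\min\{1,d(z,\mu)\}$.

The quadratic peak in part (1) was anticipated in [10, Section 6.3].

For minimax statements, fix a law $P_0$ whose density is smooth, depends only on $d(o,\cdot)$, and is positive exactly on the interior of $U_{1/d}$. Let $\mathcal Q$ be the class of laws $Q$ with $1/3\le dQ/dP_0\le3$.

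**Corollary 5.2.** If $P$ is compactly supported and Proposition 5.1(1) applies, then
$$
\mathbb E\sup_{z\in\mu_*(P_n)}d(z,\mu)^2\le C\,\mathbb E\Delta_n.
$$
When $\operatorname{Sec}_X<0$, every law in $\mathcal Q$ has a unique median, and the rates of Table 1 hold uniformly over $\mathcal Q$. Under Assumption 1 and the hypothesis of Proposition 5.1(2), the sample median is root-$n$ consistent.

The square root lost in passing from the depth to the median is unavoidable.

**Theorem 5.3 (Minimax rate in hyperbolic space).** Let $X=\mathbb H^d$ with $d\ge3$. There is $c>0$ such that, for all large $n$ and every estimator $\hat\mu$,
$$
\sup_{Q\in\mathcal Q}Q^{\otimes n}\bigl\{d(\hat\mu,\mu_*(Q))\ge cn^{-1/4}\bigr\}\ge c.
$$

## 6. Sharpness and the curse of dimensionality

**Theorem 6.1.** Let $d\ge5$ and let $a_n\downarrow0$. There is a smooth $d$-dimensional Hadamard manifold $X$ with $\operatorname{Sec}_X\le-1/2$, whose ball $U_1$ is isometric to a ball of $\mathbb H^d$, with the following properties.

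1. There are a law $P\in\mathcal Q$ with smooth density and $\mu_*(P)=\{o\}$, and a sequence of sample sizes $n\to\infty$, along which
$$
\inf_{z\in\mu_*(P_n)}d(z,o)\ge a_nn^{-1/d},\qquad \sup_z|D(z;P_n)-D(z;P)|\ge a_nn^{-2/d}
$$
with probability tending to one.
2. For every $s>1/d$, with the infimum taken over all estimators,
$$
\limsup_{n\to\infty}\ \inf_{\hat\mu}\ \sup_{Q\in\mathcal Q}Q^{\otimes n}\bigl\{d(\hat\mu,\mu_*(Q))\ge n^{-s}\bigr\}\ge\tfrac12.
$$

Since $a_n$ is arbitrary, the little-$o$ rates for $d\ge5$ are best possible. So is the exponent $(d-2)/2$ of Theorem 3.1 in these dimensions.

*Proof sketch.* Hyperbolic space is a union of half-spaces, or pages, around a copy of $\mathbb H^{d-2}$. A warped metric of the kind used by Gromov and Thurston [7] spreads the pages apart as fast as we wish. We then place a different lens on each of many nearly coincident pages.

At scale $\rho$, the lenses realize all sign patterns of about $\rho^{-(d-2)}$ ridges, each of height a small multiple of $\rho^2$. The patterns are odd, so they leave population probabilities unchanged to first order. With $n=\rho^{-d}$ observations, however, some pattern lowers the empirical probability by a multiple of $\rho^2$.

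We rotate the lenses away from the minimizing directions by a small multiple of $\rho$. The empirical gain outweighs the quadratic cost of this rotation, and the sample median follows the lenses. Part (2) uses the same geometry with moment-matching priors, as in [4, 11]. ∎

## 7. Discussion

### 7.1 The role of distant geometry

The laws in Theorem 6.1 live in a hyperbolic ball. Inside $\mathbb H^d$, their depth is estimated at rate $n^{-1/2}$. Inside $X$, the same data, with the same pairwise distances, can give a dimension-dependent rate. Thus no hypothesis confined to the support of the law can replace Assumption 1(b) for these laws. A lower Ricci bound on the whole manifold removes the effect.

### 7.2 Open problems

**Dimension four.** We do not decide whether $\mathcal H^+$ is Donsker for all bounded, compactly supported densities on every four-dimensional Hadamard manifold.

**Finer lower bounds.** Theorem 6.1 holds along subsequences, and its second part determines the minimax rate only up to a factor $n^{o(1)}$. The minimax exponent for the median on surfaces is also open.

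**Limit laws for the median.** We give rates for the median but no limiting distribution. Proposition 5.1 suggests that the answer depends on the structure of $\Xi(\mu)$.

## References

1. Z.-D. Bai and X. He. Asymptotic distributions of the maximal depth estimators for regression and multivariate location. *Ann. Statist.* 27 (1999), 1616–1637.
2. M. Bridson and A. Haefliger. *Metric Spaces of Non-Positive Curvature.* Springer, 1999.
3. E. M. Bronshtein. ε-entropy of convex sets and functions. *Siberian Math. J.* 17 (1976), 393–398.
4. T. T. Cai and M. G. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* 39 (2011), 1012–1041.
5. X. Dai and S. López-Pintado. Tukey's depth for object data. *J. Amer. Statist. Assoc.* 118 (2023).
6. R. M. Dudley. Empirical and Poisson processes on classes of sets or functions too large for central limit theorems. *Z. Wahrsch. Verw. Gebiete* 61 (1982), 355–368.
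7. M. Gromov and W. Thurston. Pinching constants for hyperbolic manifolds. *Invent. Math.* 89 (1987), 1–12.
8. Q. Han. Set structured global empirical risk minimizers are rate optimal in general dimensions. *Ann. Statist.* 49 (2021).
9. E. Heintze and H.-C. Im Hof. Geometry of horospheres. *J. Differential Geom.* 12 (1977), 481–491.
10. Y. Jiang, X. Chang and C. Mostajeran. Horospherical depth and Busemann median on Hadamard manifolds. arXiv:2604.18242 (2026).
11. O. Lepski, A. Nemirovski and V. Spokoiny. On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* 113 (1999), 221–253.
12. G. Louvet and D. Paindaveine. Halfspace depth on metric spaces: axioms and geometry. arXiv:2612.28949 (2026).
13. J.-C. Massé. Asymptotics for the Tukey depth process, with an application to a multivariate trimmed mean. *Bernoulli* 10 (2004), 397–419.
14. R. Ranga Rao. Relations between weak and uniform convergence of measures with applications. *Ann. Math. Statist.* 33 (1962), 659–680.
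15. A. B. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.
16. A. W. van der Vaart and J. A. Wellner. *Weak Convergence and Empirical Processes.* Springer, 1996.

## Appendix A. Useful lemmas

**Lemma A.1 (Slabs).** For all $\xi$, $t$ and $\varepsilon>0$,
$$
\operatorname{vol}\bigl(U_R\cap\{t\le B_\xi<t+\varepsilon\}\bigr)\le\varepsilon V(R+1).
$$
Conversely, fix $r>0$. For $0<\varepsilon\le1$, the set $\{B_\xi(z)\le B_\xi<B_\xi(z)+\varepsilon\}$ meets the ball of radius $r$ about $z$ in volume at least $c\varepsilon$. The constant $c>0$ is uniform over $\xi$ and over $z$ in a compact set.

*Proof.* The flow of $\nabla B_\xi$ increases $B_\xi$ at unit speed. It does not decrease volume, since $B_\xi$ is convex. The images of the slab at the times $0,\varepsilon,2\varepsilon,\ldots$ in $[0,1]$ are disjoint subsets of $U_{R+1}$, and there are at least $1/\varepsilon$ of them.

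For the converse, Proposition 2.1(3) shows that the level sets near $z$ contain graphs over discs of uniform size. Apply the coarea formula. ∎

Let $N_{[\,]}(\eta)$ be the least number of brackets $\{H:E\subset H\subset E'\}$ with $P(E'\setminus E)\le\eta$ needed to cover $\mathcal H^+$.

**Lemma A.2.** If $P$ has density at most $M$ and $\varepsilon\le1\le R$, then
$$
N_{[\,]}\bigl(3M\varepsilon V(R+1)+P(U_R^c)\bigr)\le C(R/\varepsilon)N_R(\varepsilon).
$$

*Proof.* If $|B_\xi-B_\eta|\le\varepsilon$ on $U_R$ and $t\le t'<t+\varepsilon$, then
$$
\{B_\eta\ge t+2\varepsilon\}\cap U_R\subset\{B_\xi\ge t'\}\subset\{B_\eta\ge t-\varepsilon\}\cup U_R^c.
$$
Take one $\eta$ from each set of a cover, and take $t\in\varepsilon\mathbb Z$. Since $|B_\eta|\le R$ on $U_R$, each $\eta$ gives $O(R/\varepsilon)$ distinct brackets. Lemma A.1 bounds their size. ∎

**Lemma A.3 (Chaining; compare [6]).** With $h_i=\log(2N_{[\,]}(2^{-i}))$, for every $J\ge1$,
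$$
\mathbb E\Delta_n\le2^{-J}+C\sum_{i=1}^J\Bigl(\sqrt{2^{-i}h_i/n}+h_i/n\Bigr).
$$

*Proof.* Take a minimal bracketing at each size $2^{-i}$, starting with $[\varnothing,X]$. Then $\Delta_n$ is at most $2^{-J}$ plus the maximum of $|P_n-P|$ over the endpoints at level $J$.

Link each bracket at level $i$ to one at level $i-1$ that shares a member with it. Corresponding endpoints differ by a set of probability at most $3\cdot2^{-i}$. Bernstein's inequality and a union bound control the expected maximum over these links by a constant times the $i$th summand. ∎

**Lemma A.4.** On $\mathbb H^d$ with $d\ge3$, let $q$ be a homogeneous harmonic polynomial in $x$ of degree $l\in\{2,3\}$. Then
$$
\int_{\{B_\zeta\ge t\}}q\,dP_0=-\lambda_l(t)q(\zeta),
$$
where $\lambda_l$ is Lipschitz, $\lambda_2(0)>0$ and $\lambda_3(0)\ne0$.

*Proof.* We have $\int q\,dP_0=0$, and $\{B_\zeta<t\}$ meets each sphere about $o$ in a cap centered at $\zeta$. The Funk–Hecke formula gives the identity, and Lemma A.1 gives the Lipschitz bound.

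For $t=0$ and radius $r$, the cap is $\{\omega:\zeta\cdot\omega>s\}$ with $s=\tanh(r/2)$. Its contributions to $\lambda_2(0)$ and $\lambda_3(0)$ are positive multiples of
$$
\int_s^1(d\,u^2-1)(1-u^2)^{\frac{d-3}2}\,\mathrm du=s(1-s^2)^{\frac{d-1}2},
$$
$$
\int_s^1\bigl((d+2)u^3-3u\bigr)(1-u^2)^{\frac{d-3}2}\,\mathrm du=\frac{(d+2)s^2-1}{d+1}(1-s^2)^{\frac{d-1}2}.
$$
For $0<r<1/d$, the first is positive and the second is negative. ∎

## Appendix B. Proofs in Sections 2–4

### B.1 Proof of Proposition 2.1

The vector $\exp_x^{-1}q$ is within $a$ of $T\dot\gamma_{x,\xi}(0)$. Normalizing gives (1).

For (2), both Hessians vanish in the direction of the ray. On a normal vector $w$ they equal $-J'(0)$ and $-J_T'(0)$, where $J$ and $J_T$ are Jacobi fields with initial value $w$, $|J|$ is nonincreasing, and $J_T(T)=0$ [9, Proposition 3.1]. The function $|J-J_T|$ is convex, vanishes at $0$, and is at most $|w|$ at $T$. Its initial slope is therefore at most $|w|/T$.

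By (1) with $q=\gamma_{o,\xi}(T)$, the map $(x,\xi)\mapsto\nabla B_\xi(x)$ is a locally uniform limit of continuous maps. Then (2) gives the same for the Hessian, which proves (3). ∎

### B.2 Proof of Theorem 3.1

**Part 1.** Fix $p\in X$ and $\xi_0\in\partial X$. Choose coordinates $(x',x_d)$ centered at $p$ with $\nabla B_{\xi_0}(p)=\partial_d$. There are $r>0$ and a neighborhood $W$ of $\xi_0$ such that, for $\xi\in W$, the field $\nabla B_\xi$ is within $1/10$ of $\partial_d$ on $\{|x'|\le r,\ |x_d|\le r\}$. Put
$$
O=\{|x'|<r/2,\ |x_d|<r/2\},\qquad\Sigma=\{|x'|\le r,\ x_d=0\}.
$$

For distinct $\xi,\eta\in W$, let $F=B_\xi-B_\eta$ and $Z=\nabla B_\xi+\nabla B_\eta$. Both gradients are unit vectors, so $ZF=0$. The field $Z$ is transverse to $\Sigma$, and its integral curve through any point of $O$ meets $\Sigma$.

An interior critical point of $F|_\Sigma$ would therefore be a critical point of $F$, forcing $\xi=\eta$. So the extrema of $F|_\Sigma$ lie on $\partial\Sigma$, and
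$$
\sup_O|B_\xi-B_\eta|\le\sup_{\partial\Sigma}|B_\xi-B_\eta|.
$$

For each $\xi_0$, cover $U_R$ by finitely many sets $O$ and intersect the corresponding sets $W$. Then cover $\partial X$ by finitely many of these intersections. It now suffices to bound the entropy of the Busemann functions on one smooth $(d-2)$-sphere.

If $d=2$, this sphere has two points and the claim follows. If $d\ge3$, the restrictions form a compact subset of $C^2$ by Proposition 2.1(3). For each $\delta>0$, they are covered by finitely many $C^2$ balls of radius $\delta$. By the Kolmogorov–Tikhomirov bound [16, Theorem 2.7.1], each ball has entropy at most $C(\delta/\varepsilon)^{(d-2)/2}$ in the supremum norm. Let $\varepsilon\to0$ and then $\delta\to0$.

**Part 2.** Balls in $X$ have at least their Euclidean volume. Hence the sphere of radius $T$ has a $1$-net with at most $CV(T+1)$ points.

Suppose that $\gamma_{o,\xi}(T)$ is within $1$ of the net point $q$. Then $\gamma_{x,\xi}(T)$ is within $R+1$ of $q$ for all $x\in U_R$. By Proposition 2.1(1), the function $B_\xi-d(\cdot,q)+T$ is $L$-Lipschitz on $U_R$ with $L=4R/T$. It vanishes at $o$.

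To cover such functions, take a maximal $\rho$-separated subset of $U_R$ containing $o$, where $\rho=\min\{1,\varepsilon/(4L)\}$. It has $m\le CV(R+1)\rho^{-d}$ points. Joining points at distance at most $3\rho$ gives a connected graph.

Round the values at these points down to multiples of $\varepsilon/4$. Along an edge, the rounded value changes by at most four multiples, so at most $9^m$ patterns occur. Functions with the same pattern differ by at most $\varepsilon/4+2L\rho\le\varepsilon$. ∎

### B.3 Proof of Theorem 4.1

By Theorem 3.1(1) and Lemma A.2, $h_i=o(2^{i(d-2)/2})$ for $d\ge3$ and $h_i=O(i)$ for $d=2$. These bounds are uniform over the stated laws.

For $d\le4$, apply Lemma A.3 with $2^{-J}\asymp n^{-1/2}$. For $d\ge5$, take $2^{-J}\asymp\delta n^{-2/d}$. The sum is then $o(n^{-2/d})$ for each fixed $\delta>0$, and we let $\delta\to0$. ∎

### B.4 Proof of Theorem 4.2

**Step 1: Bracketing.** We claim that $\log N_{[\,]}(\eta)=O(\eta^{-s})$ for some $s<1$. In case (a), this was shown in B.3. In case (b), for small $\eta$ put
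$$
R=\lambda^{-1}\log(1/\eta),\qquad\varepsilon=\eta e^{-hR},\qquad T=3Re^{hR}\eta^{-d/(d+1)}.
$$
Then $P(U_R^c)\le C\eta$. Theorem 3.1(2) and Lemma A.2 give
$$
\log N_{[\,]}(C\eta)\le C\eta^{-h/\lambda-d/(d+1)}\log(1/\eta).
$$
The claim follows because $\lambda>(d+1)h$.

Thus $\int_0^1\sqrt{\log N_{[\,]}(u^2)}\,du<\infty$. This condition implies the Donsker property, and it bounds $\sqrt n\,\mathbb E\Delta_n$ in terms of the integral [16, Theorems 2.5.6 and 2.14.2].

**Step 2: Passing to the depth.** Horospheres are $P$-null. So $(\xi,z)\mapsto H^+_{\xi,z}$ is continuous for the pseudometric $P(\cdot\triangle\cdot)$, and the paths of $\mathbb G$ are bounded and continuous in $(\xi,z)$. Define
$$
\Phi_n(G)(z)=\inf_\xi\Bigl\{\sqrt n\bigl(P(H^+_{\xi,z})-D(z;P)\bigr)+G(H^+_{\xi,z})\Bigr\}.
$$
The normalized depth process equals $\Phi_n(\sqrt n(P_n-P))$, and $\Phi_n$ is $1$-Lipschitz in the supremum norm.

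Let $G$ be bounded and continuous. By compactness of $\partial X$, $\Phi_n(G)(z)$ increases to $\min_{\xi\in\Xi(z)}G(H^+_{\xi,z})$. Bounded convergence gives convergence in $L^q(\nu)$. If $\Xi$ is single-valued on $K$, it is continuous there, and Dini's theorem gives uniform convergence on $K$. The extended continuous mapping theorem [16, Theorem 1.11.1] completes the proof. ∎

## Appendix C. Proofs in Section 5

### C.1 Proof of Proposition 5.1

By convexity of the depth regions, the depth is nonincreasing along rays from $\mu$. So it suffices to treat small $r=d(z,\mu)$.

**Part 1.** For nonzero $w\perp\nabla B_\xi$, the Jacobi field $J$ of B.1 gives
$$
\operatorname{Hess}B_\xi(w,w)=\int_0^\infty\bigl(|J'|^2-\operatorname{Sec}(J,\dot\gamma)|J|^2\bigr)\,dt>0.
$$
Hence $\operatorname{Hess}e^{B_\xi}$ is positive definite. By Proposition 2.1(3), it is so uniformly in $\xi$ on compact sets. The midpoint $z'$ of $\mu$ and $z$ therefore satisfies
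$$
B_\xi(z')\le\max\{B_\xi(\mu),B_\xi(z)\}-cr^2\qquad\text{for all }\xi.
$$
By Lemma A.1, $P(H^+_{\xi,z'})\ge D(z;P)+c'r^2$ for all $\xi$. Thus $D(\mu;P)\ge D(z';P)\ge D(z;P)+c'r^2$.

**Part 2.** Some $\xi\in\Xi(\mu)$ has $\langle\nabla B_\xi(\mu),\exp_\mu^{-1}z\rangle\ge cr$. By convexity, $B_\xi(z)\ge B_\xi(\mu)+cr$. Apply Lemma A.1. ∎

### C.2 Proof of Corollary 5.2

For any law $Q$ and any $z\in\mu_*(Q)$,
$$
D(\mu;P)-D(z;P)\le2\sup_x|D(x;Q)-D(x;P)|.\tag{2}
$$
Take $Q=P_n$ and apply Proposition 5.1. For compactly supported laws, the distances involved are bounded by (1).

By (1) and the centerpoint bound, the medians of all laws in $\mathcal Q$ lie in one compact subset of the interior of $U_{1/d}$. Near this set the densities are uniformly bounded below. So the constants are uniform over $\mathcal Q$. ∎

### C.3 Proof of Theorem 5.3

Let
$$
q_0=x_3^2+\dots+x_d^2-\tfrac{d-2}d|x|^2,\qquad q=x_1^2-x_2^2.
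$$
The polynomials $q_0$, $q$ and $x_3q$ are harmonic. For small $\varepsilon>0$, define $Q_\pm\in\mathcal Q$ by
$$
\frac{dQ_\pm}{dP_0}=1-q_0\pm\varepsilon^2q+2\varepsilon\frac{\lambda_2(0)}{\lambda_3(0)}x_3q.
$$

The medians are unique, so they are fixed by the reflections $x_i\mapsto-x_i$ for $i\ne3$. The isometry $(x_1,x_2,x_3)\mapsto(x_2,x_1,-x_3)$ exchanges the two laws. Hence their medians are $\pm se_3$ for some $s\in\mathbb R$. We claim that $|s|>\eta\varepsilon$ for a small constant $\eta>0$.

Suppose otherwise. Then $|B_\zeta(se_3)|\le C\eta(\varepsilon^2+\zeta_3^2)$, and Lemma A.4 gives
$$
Q_+(H^+_{\zeta,se_3})=\text{const}+\lambda_2(0)F(\zeta)+O\bigl(\eta(\varepsilon^2+\zeta_3^2)\bigr),
$$
where
$$
F(\zeta)=\zeta_3^2+\dots+\zeta_d^2-(\varepsilon^2+2\varepsilon\zeta_3)q(\zeta).
$$
At $\zeta=\sqrt{1-\varepsilon^2}\,e_1+\varepsilon e_3$, we have $F=-2\varepsilon^2+3\varepsilon^4$. If $\zeta_3\le\varepsilon/2$, then
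$$
F(\zeta)\ge\zeta_3^2-|\varepsilon^2+2\varepsilon\zeta_3|\ge-1.8\,\varepsilon^2+\zeta_3^2/100.
$$
For small $\eta$ and $\varepsilon$, the masses in all directions with $\zeta_3\le\varepsilon/2$ thus exceed the depth by at least $c\varepsilon^2$.

In the other directions, $\partial_sB_\zeta(se_3)\le-\varepsilon/4$. A small increase of $s$ raises their masses uniformly, by Lemma A.1. It therefore raises the depth, which is a contradiction.

Finally, $\chi^2(Q_+,Q_-)\le C\varepsilon^4$. With $\varepsilon=n^{-1/4}$, the $\chi^2$ divergence of the product laws is bounded. Le Cam's two-point bound [15, Theorem 2.2] gives the result. ∎

## Appendix D. Proof of Theorem 6.1

### D.1 The unperturbed manifold

Put $k=d-2$. In the hyperbolic coordinates of Section 2, write $(x_1,x_2)=\sinh r\,(\cos\theta,\sin\theta)$ and $y=(x_3,\dots,x_d)$. The hyperbolic metric is the case $f=\sinh$ of
$$
g_0=dr^2+f(r)^2d\theta^2+\cosh^2r\;g_{\mathbb H^k}.
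$$
Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$. Let $T_j=T_0+20j$, with $T_0$ large. For numbers $M_j>0$ to be chosen, set
$$
f(r)=\sinh r+\sum_{j\ge1}M_j\int_0^r\sinh(r-s)\,\chi(s-T_j+7)\,ds.
$$

The sectional curvatures of $g_0$ are convex combinations of $-f''/f$, $-(f'/f)\tanh r$ and $-1$. Since $f''\ge f$ and $f'/f\ge\coth r$, the metric is Hadamard with curvature at most $-1$. On the shell $|r-T_j|\le5$,
$$
f\ge M_j,\qquad f'/f\le2,\qquad-2\le\operatorname{Sec}\le-1.\tag{3}
$$

The *pages* $\{\theta=\text{const}\}$ are totally geodesic hyperbolic half-spaces. So the rays from $o$ are the hyperbolic ones, and the boundary is $S^{d-1}$. Write its points as
$$
\zeta=\bigl(\sqrt{1-|v|^2}\,(\cos\theta,\sin\theta),\,v\bigr),
$$
with *angle* $\theta$ and *tilt* $v$. Directions with $|v|=1$ have no angle. Let $d_0$ be the distance of $g_0$ and $b_\zeta$ its Busemann functions. When $v=0$, we denote the direction by its angle, as in $b_\theta$, $b_0$ and $b_\pi$.

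Rotations and reflections of $(x_1,x_2)$ are isometries of $g_0$, and so are orthochronous Lorentz transformations of $(x_0,y)$. For $|v|<1$, a rotation followed by a boost carries $e_1$ to $\zeta$. This isometry $h_\zeta$ depends smoothly on $\zeta$, and
$$
b_\zeta=b_0\circ h_\zeta^{-1}-b_0(h_\zeta^{-1}o).\tag{4}
$$

Define the rotation-invariant functions
$$
\beta=\log(x_0-\sinh r),\qquad Y=\frac y{x_0-\sinh r}.
$$
On the page of angle $\theta$, we have $b_\theta=\beta$, and $(Y,e^{-\beta})$ are upper half-space coordinates.

The boosts are generated by the Killing fields $Z_i=y_i\partial_{x_0}+x_0\partial_{y_i}$. Define the *label*
$$
L_\theta=(Z_1b_\theta,\dots,Z_kb_\theta).
$$
It is constant along each ray to the direction $\theta$, because $\langle Z_i,\dot\gamma\rangle$ is conserved. It equals $Y$ on the page of angle $\theta$. It is also *odd*, meaning that it changes sign under $y\mapsto-y$.

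Let $\Omega=U_1$ and $dP=(1+x_1^2-|x|^2/d)\,dP_0$. Put
$$
\Pi(\zeta,z)=P(b_\zeta\ge b_\zeta(z)),\qquad m(z)=\min_\pm\Pi(\pm e_1,z),\qquad p_*=m(o).
$$

**Lemma D.1.** For $T_0$ large, there are positive constants $c$, $C$ and $a\le1$, and a ball $\Omega'\subset\Omega$ about $o$, all independent of $(M_j)$, with the following properties.

1. For $|z|\le c$,
$$
\Pi(\zeta,z)\ge m(z)+c(1-\zeta_1^2)-C|z|^2,\qquad \Pi(\zeta,z)\le\Pi(\pm e_1,z)+C|\zeta\mp e_1|^2+C|z|^2.
$$
2. $P(\Omega'\cap\{t\le b_\zeta<t'\})\ge c(t'-t)$ whenever $-c\le t<t'\le c$.
3. Under $P$, the pair $(b_\theta,L_\theta)$ has density at most $C$. This density is at least $c$ on $[-a,a]\times\{|L|\le a\}$. Moreover, $|L_\theta|\le a/4$ on $\Omega'$.
4. On $\Omega$, one has $b_0+b_\pi\ge0$ and $\max\{b_0,b_\pi\}\ge c|x|^2$.
5. If $w$ is odd, $\kappa$-Lipschitz and bounded by $\kappa$ on $\Omega$, then for all $\zeta$ and $t$,
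$$
|P(b_\zeta+w\ge t)-P(b_\zeta\ge t)|\le C\kappa(\kappa+|v|).
$$

*Proof.* The metric is hyperbolic on $U_{T_0+10}$. By Proposition 2.1(1)–(2), as $T_0\to\infty$,
$$
b_\zeta\to\log(x_0-\zeta\cdot x)\quad\text{in }C^2(U_2),
$$
uniformly in $\zeta$ and $(M_j)$. So $(b_\theta,L_\theta)$ converges in $C^1$ to $d-1$ of the $d$ horospherical coordinates of $\mathbb H^d$. This gives parts (2) and (3).

The functions $b_0+b_\pi$ and $e^{b_0}+e^{b_\pi}$ have a critical point at $o$. The first is convex. The second is $C^2$-close to the strongly convex function $2x_0$. This gives part (4).

By equation (4), the convergence is jointly $C^2$ in $(\zeta,x)$ for $\zeta$ near $\pm e_1$ and $x\in\Omega$. Writing the level sets as graphs shows that $\Pi$ converges in $C^2$ near $(\pm e_1,o)$. It converges uniformly elsewhere.

By Lemma A.4, the limit of $\Pi(\zeta,o)$ is a constant plus $\lambda_2(0)(1-\zeta_1^2)$. By symmetry, $\pm e_1$ are critical points of $\Pi(\cdot,o)$ with equal values. Hence $\Pi(\zeta,o)-p_*\asymp1-\zeta_1^2$ for large $T_0$. Near $\pm e_1$,
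$$
\Pi(\zeta,z)-\Pi(\pm e_1,z)=\Pi(\zeta,o)-p_*+O(|\zeta\mp e_1||z|).
$$
Away from $\pm e_1$ the same formula holds, because $\Pi$ is Lipschitz in $z$. Young's inequality gives part (1).

Part (5) follows from Lemma A.1 unless $\kappa$ and $|v|$ are both small. In that case, use hyperbolic horospherical coordinates $(x',s)$ for the direction $\theta$, with $s$ the hyperbolic Busemann function. Then $\partial_sb_\zeta\ge1/2$ on $\Omega$.

Consider a line $x'=\text{const}$ on which the two sets differ within the support of $P$. Both sets are half-lines there. Their endpoints lie within $C(\kappa+|v|)$ of the point $x$ of the line at which $b_\theta=t$. The signed gap between the endpoints is
$$
w(x)/\partial_sb_\theta(x)+O\bigl(\kappa(\kappa+|v|)\bigr).
$$
The density is Lipschitz, so we may evaluate it at $x$ at the cost of the same error. The resulting main term is odd, and its integral over $x'$ vanishes. ∎

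### D.2 The lenses

Fix $T_0$ as in Lemma D.1. At stage $j$ we choose three parameters, in this order:

- $\tau=\tau_j$, small in terms of $j$;
- $\rho=\rho_j$, the reciprocal of an integer, small in terms of $\tau$ and the earlier stages;
- $M_j$, large in terms of all the preceding choices.

Set
$$
A=\tau^2\rho^2,\qquad\vartheta=\tau^{7/4}\rho.
$$
We omit the index $j$ when possible. Constants $c,C$ depend neither on $j$ nor on the parameters. Constants $C_j$ may depend on $j$, but not on the parameters of any stage.

We require $\tau_j\to0$, and $C_j\tau_j^{1/8}\le1$ for each of the finitely many constants $C_j$ below. Then, as $j\to\infty$,
$$
C_j\tau^2A=o(\vartheta^2),\qquad\vartheta^2=o(\tau A).\tag{5}
$$
We also require $\rho_j\le\vartheta_{j-1}^3$ for $j\ge2$. Further smallness conditions on $\rho_j$ appear below. None of them depends on $(M_l)$, so the choices are not circular.

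Let $W_1,\dots,W_N$ be the open cubes of the grid $\rho\mathbb Z^k$ contained in $\{Y_1>0,\ a/2\le|Y|\le a\}$. Thus $N\asymp\rho^{-k}$. Let $\psi_i$ be a rescaled copy of a fixed smooth bump with values in $[0,1]$, supported in $W_i$ and equal to $1$ on the concentric cube of half the side. For $\sigma\in\{\pm1\}^N$, define the odd pattern
$$
\phi_\sigma(Y)=\sum_i\sigma_i\bigl(\psi_i(Y)-\psi_i(-Y)\bigr).
$$

Let
$$
I_j=[\vartheta,\vartheta+\rho^3]\cup[\pi-\vartheta-\rho^3,\pi-\vartheta].
$$
These sets are disjoint for different $j$. Choose smooth functions $\eta_\sigma(\theta)\in[0,1]$ with disjoint supports in the interior of $I_j$, each attaining the value $1$ in both intervals. They are fixed before $M_j$. Define
$$
\Psi(\theta,Y)=\sum_\sigma\eta_\sigma(\theta)\phi_\sigma(Y),\qquad u_j=A\,\chi(-\beta-T_j)\,\Psi(\theta,Y),
$$
$$
u=\sum_ju_j,\qquad g=(1+u)^2g_0.
$$
The support of $u_j$ lies within $e^{-T_j}$ of $\{y=0,\ T_j\le r\le T_j+1\}$. On it, both $r$ and $d_0(o,\cdot)$ are within $2$ of $T_j$.

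By (3), $|\nabla\theta|\le1/M_j$ and $\|\operatorname{Hess}\theta\|=f'/f^2\le2/M_j$ on the shell. The Hessian of a rotation-invariant function is its Hessian in the page, plus a term bounded by $f'/f$ times the norm of its gradient. So, for large $M_j$,
$$
|u_j|\le CA,\qquad|\nabla u_j|\le C_j\tau^2\rho,\qquad\|\operatorname{Hess}u_j\|\le C_j\tau^2.
$$
The conformal change formula gives
$$
(1+u)^2\operatorname{Sec}_g\le-1+2\|\operatorname{Hess}\log(1+u)\|.
$$
For small $\tau_j$, the metric $g$ is therefore smooth and complete, with curvature at most $-1/2$. This is the manifold $X$. It is hyperbolic on $U_2$.

For $x\in\Omega$, let $w_\zeta(x)$ be the integral of $u$ along the $g_0$-ray from $x$ to $\zeta$.

**Lemma D.2.** For large $M_j$, the following hold.

1. Unless the angle of $\zeta$ lies in $I_j$, the rays from $\Omega$ to $\zeta$ stay at distance at least $1$ from $\operatorname{supp}u_j$.
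2. If the angle $\theta$ lies in $I_j$, then $|w_\zeta|\le CA$. Moreover, with $\kappa=C_j\tau^2\rho$, the function $w_\theta$ is odd and $\kappa$-Lipschitz, and $|w_\zeta-w_\theta|\le\kappa|v|$.
3. If $\theta\in I_j$, then $|w_\theta-A\Psi(\theta,L_\theta)|\le\tau^2A$ on $\Omega$. If also $|v|\le1/C_j$, then $w_\zeta=0$ on $\Omega'$.

*Proof.* **Part 1.** Otherwise the ray from $o$ to $\zeta$ passes within $2$ of $\operatorname{supp}u_j$. That ray has constant angle. By (3), this angle is within $2/M_j$ of the support of some $\eta_\sigma$, so it lies in $I_j$.

**Part 2.** By part (1), only $u_j$ contributes, and it does so only at times $|t-T_j|\le3$. This bounds $|w_\zeta|$. Oddness follows from that of $u_j$. The Lipschitz bound holds because asymptotic rays do not move apart.

For $|v|\le1/2$, the boost of tilt $v$ moves points of $U_{T_j+5}$ by at most $C_j|v|$ within their pages. So the rays from $x$ to $\zeta$ and to $\theta$ stay within $C_j|v|$ of each other at the relevant times. This gives the last bound. For $|v|>1/2$, it follows from $|w_\zeta|\le CA$.

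**Part 3.** Let $\gamma$ be the ray from $x\in\Omega$ to the direction $\theta$. It stays within $1$ of the radial ray, so $|r(\gamma(t))-t|\le1$ and its angle tends to $\theta$. The function $r$ is convex along $\gamma$, being the distance to a totally geodesic submanifold. Hence $\dot r\ge1/2$ for $t\ge T_j-3$.

The angular momentum $f^2\dot\theta$ is constant, with absolute value at most $\sinh1<2$. Since $f'\ge f$, for $|t-T_j|\le3$ and $r=r(\gamma(t))$ we get
$$
|\theta(\gamma(t))-\theta|\le\int_r^\infty4f^{-2}\le2f(r)^{-2}.
$$
So a rotation arc of length at most $2/M_j$ joins $\gamma(t)$ to the page of angle $\theta$.

Along this arc, $\operatorname{Hess}b_\theta$ is bounded. This follows from Proposition 2.1(2) with $T=1$, Hessian comparison, and (3). The norms $|Z_i|$ and $|\nabla Z_i|$ do not depend on $f$. Hence $|\nabla L_\theta|\le C_j$ along the arc. Up to errors at most $C_j/M_j$, we conclude that
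$$
\theta(\gamma(t))=\theta,\qquad Y(\gamma(t))=L_\theta(x),\qquad\beta(\gamma(t))=b_\theta(x)-t.
$$
Substituting into $u_j$ and using $\int\chi=1$ proves the first claim.

If $x\in\Omega'$, then $|Y(\gamma(t))|\le a/3$ at the relevant times. By the comparison of rays in part (2), $|Y|<a/2$ along the tilted ray when $|v|\le1/C_j$. So $u_j$ vanishes along it. ∎

### D.3 The perturbed Busemann functions

The next lemma is a quantitative form of the usual linearization of travel time.

**Lemma D.3.** Every Busemann function $B$ of $g$ has a *type* $\zeta\in S^{d-1}$ such that, on $\Omega$:

- $|B-b_\zeta-w_\zeta+w_\zeta(o)|\le C_j\tau^2A$ if the angle of $\zeta$ lies in $I_j$;
- $B=b_\zeta$ if there is no such $j$.

Every $\zeta$ is a type of some $B$.

*Proof.* Let $x\in\Omega$ and $d_0(o,q)=T_l+10$. Let $\gamma$ be the $g_0$-segment from $x$ to $q$, of length $\ell$. Let $\tilde\gamma$ be the $g$-segment, parametrized by $g_0$-arclength on $[0,\ell+\delta]$. Then
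$$
d_g(x,q)=\ell+\delta+\int_{\tilde\gamma}u\le\ell+\int_\gamma u.\tag{6}
$$

We have $t-\delta\le d_0(x,\tilde\gamma(t))\le t$. So either curve can meet $\operatorname{supp}u_i$ only at times in $[T_i-3,T_i+3+\delta]$. We may assume $\sum_i\|u_i\|_\infty\le1/100$. Then (6) gives $\delta\le(12+\delta)/100$, so $\delta\le1$. In particular, only lenses with $i\le l$ are met.

For $t\le\ell$, the CAT(0) inequality gives
$$
d_0(\tilde\gamma(t),\gamma(t))^2\le\Bigl(1-\frac t\ell\Bigr)t^2+\frac t\ell(\ell+\delta-t)^2-t(\ell-t)\le3t\delta.
$$
If neither curve meets a lens, then $d_g(x,q)=\ell$. Otherwise let $i$ be the smallest index of a lens met by either curve. Then
$$
\delta\le\int_\gamma u-\int_{\tilde\gamma}u\le s_i\sqrt\delta,\qquad s_i:=\sum_{i'\ge i}7\sqrt{3(T_{i'}+4)}\,\|\nabla u_{i'}\|_\infty\le C_i\tau_i^2\rho_i.
$$
Hence $\delta\le s_i^2$, and the two sides of (6) differ by at most $s_i^2$. For small $\tau_i$ we have $3(T_i+4)s_i^2<1/4$, so $\gamma$ passes within $1/2$ of $\operatorname{supp}u_i$.

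Consequently, if $\gamma$ stays farther than $1/2$ from all lenses of index less than $j$, then
$$
\Bigl|d_g(x,q)-d_0(x,q)-\int_\gamma u\Bigr|\le s_j^2\le C_j\tau^2A.\tag{7}
$$

Given $B$, choose points $q_l$ on its ray from $o$ with $d_0(o,q_l)=T_l+10$. Pass to a subsequence converging to some $\zeta$ in the $g_0$-compactification. Conversely, given $\zeta$, choose $q_l$ on its $g_0$-ray and pass to a subsequence converging in the $g$-compactification.

In both cases, the $g_0$-segments from $x$ to $q_l$ converge locally uniformly to the ray from $x$ to $\zeta$. Their integrals converge to $w_\zeta(x)$, since $\sum_i\|u_i\|_\infty<\infty$. By Lemma D.2(1), we may apply (7) at $x$ and at $o$. Subtract and pass to the limit. If the angle lies in no $I_j$, the bound holds for every $j$, and the error is zero. ∎

We record two consequences. The first is that every pattern occurs. Let $\alpha\in\{\vartheta,\pi-\vartheta\}$ and $\sigma\in\{\pm1\}^N$. Choose $\theta$ within $\rho^3$ of $\alpha$ with $\eta_\sigma(\theta)=1$. Rotating from $\theta$ to $\alpha$ changes $b_\theta$ and $L_\theta$ by $O(\rho^3)$ on $\Omega$. So, for small $\rho$, some Busemann function $B$ of $g$ satisfies
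$$
|B-F_{\alpha,\sigma}|\le C_j\tau^2A\ \text{ on }\Omega,\qquad F_{\alpha,\sigma}:=b_\alpha+A\phi_\sigma(L_\alpha).\tag{8}
$$

The second is that the lenses do not move the population median.

**Lemma D.4.** If $B$ has type $\zeta$, then $P(B\ge0)\ge p_*+c(1-\zeta_1^2)$. Moreover, $\mu_*(P)=\{o\}$.

*Proof.* If $B=b_\zeta$, use Lemma D.1(1). Otherwise the angle $\theta$ lies in some $I_j$. Since $w_\theta(o)=0$, Lemmas D.2 and D.3 give
$$
B=b_\zeta+w_\theta+O\bigl(\kappa(\kappa+|v|)\bigr),
$$
after enlarging the constant in $\kappa$. By Lemmas A.1 and D.1(5),
$$
P(B\ge0)\ge\Pi(\zeta,o)-C\kappa(\kappa+|v|).
$$
Here $1-\zeta_1^2\ge\max\{\sin^2\vartheta,|v|^2\}$, and $\kappa/\vartheta=C_j\tau^{1/4}$ is as small as we wish. So the lower bound of Lemma D.1(1) absorbs the error.

The functions $b_0$ and $b_\pi$ agree on $\Omega$ with Busemann functions of $g$. Hence $D(o;P)=p_*$. For $z\in\Omega\setminus\{o\}$, parts (2) and (4) of Lemma D.1 give $D(z;P)\le m(z)<p_*$. ∎

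### D.4 Displacing the median

At stage $j$, consider the following conditions on a law $Q$ supported in $U_{1/d}$.

- **(Q1)** $|Q(E)-P(E)|\le\vartheta_{j-1}^3$ for every convex Borel set $E\subset\Omega$.
- **(Q2)** $|Q(E)-P(E)|\le\tau^2A$ for $E=\{b_\zeta\ge t\}$ and for $E=\Omega'\cap\{b_\zeta\ge t\}$, whenever $|v|\le1/2$ and $t\in\mathbb R$.
- **(Q3)** For each $\alpha\in\{\vartheta,\pi-\vartheta\}$, there is $\sigma$ such that
$$
Q(F_{\alpha,\sigma}\ge t)\le P(b_\alpha\ge t)-c_1\tau A\qquad\text{for all }|t|\le KA.
$$

**Lemma D.5.** There are constants $K,c_0>0$ such that, for every $c_1>0$ and all large $j$, a law satisfying (Q1)–(Q3) has no median $z$ with $|z|\le c_0\vartheta$.

*Proof.* **Step 1: Three kinds of direction.** Call $B$ *remote* if its type has $|v|>1/2$ or angle in $I_i$ for some $i<j$. Among the others, call $B$ *current* if its angle lies in $I_j$, and *plain* otherwise. For $|z|\le\vartheta$ and large $j$,
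$$
Q(B\ge B(z))\ge\begin{cases}m(z),&B\text{ remote},\\ m(z)-C\vartheta^2,&B\text{ plain},\\ m(z)+c|v|^2-CA,&B\text{ current}.\end{cases}\tag{9}
$$

For remote $B$, Lemma D.4, Lemma A.1 and (Q1) give the lower bound $p_*+c\vartheta_{j-1}^2-C\vartheta_{j-1}^3$. This exceeds $p_*\ge m(z)$.

For plain $B$, only later lenses contribute, so $|B-b_\zeta|=o(\vartheta^2)$ on $\Omega$. For current $B$, we have $|B-b_\zeta|\le CA$. In both cases, apply (Q2), Lemma A.1 and Lemma D.1(1).

**Step 2: The depth of a nearby median.** Suppose that $z\in\mu_*(Q)$ and $|z|\le c_0\vartheta$, where $c_0\le1/2$. By (Q2) and (9),
$$
m(z)+\tau^2A\ge D(z;Q)\ge D(o;Q)\ge p_*-CA.
$$
Lemma D.1(2) gives $b_0(z),b_\pi(z)\le CA$. Their sum is nonnegative, so both are $O(A)$.

For either $\alpha$, it follows that $|b_\alpha(z)|\le CA+C\vartheta^2\le KA/2$ for a suitable $K$. This choice of $K$ does not use (Q3).

Since $z\in\Omega'$, we have $F_{\alpha,\sigma}(z)=b_\alpha(z)$. By (8), (Q3) and Lemma A.1,
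$$
D(z;Q)\le\min_\alpha P(b_\alpha\ge b_\alpha(z))+o(\vartheta^2)-c_1\tau A.
$$
The minimum is at most $m(z)+C\vartheta^2$ by Lemma D.1(1). In view of (5),
$$
D(z;Q)\le m(z)-c_1\tau A/2.\tag{10}
$$

**Step 3: A deeper point.** Let $z'=z+c_0\vartheta e_2$. Since $\nabla b_\zeta(o)=-\zeta$,
$$
b_\zeta(z')-b_\zeta(z)=-c_0\vartheta\zeta_2+O(c_0^2\vartheta^2).\tag{11}
$$
In particular, $|m(z')-m(z)|\le C\vartheta^2$. By (9) and (10),
$$
Q(B\ge B(z'))\ge D(z;Q)+c_1\tau A/4
$$
whenever $B$ is remote, plain, or current with $|v|^2\ge C'A$, for a large constant $C'$.

For the remaining current $B$, we have $\zeta_2\ge\vartheta/2$. If $c_0$ is small, (11) gives $b_\zeta(z')\le b_\zeta(z)-c_0\vartheta^2/4$. Lemmas D.2(3) and D.3 give $B=b_\zeta+o(\vartheta^2)$ on $\Omega'$. So (Q2) and Lemma D.1(2) yield
$$
Q(B\ge B(z'))\ge Q(B\ge B(z))+c\vartheta^2\ge D(z;Q)+c\vartheta^2.
$$
All these bounds are uniform in $B$. Hence $D(z';Q)>D(z;Q)$, a contradiction. ∎

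For each $\alpha$, define the *cells*
$$
\Lambda_i^\pm=\{x\in\Omega:|b_\alpha(x)|\le(K+1)A,\ \pm L_\alpha(x)\in W_i\},\qquad\Lambda_i=\Lambda_i^+\cup\Lambda_i^-.
$$
By symmetry and Lemma D.1(3),
$$
P(\Lambda_i^+)=P(\Lambda_i^-)\le CA\rho^k.
$$
For $|t|\le KA$, the sets $\{F_{\alpha,\sigma}\ge t\}$ and $\{b_\alpha\ge t\}$ agree on $\Omega$ outside the cells.

For large $j$, the cells belonging to the two values of $\alpha$ are disjoint. Indeed, a common point would satisfy $b_0,b_\pi\le C\vartheta$. By Lemma D.1(4) it would lie in $\Omega'$, which meets no cell.

By equation (4) and Lemma A.1, the sets in (Q2), restricted to $\Omega$, are covered by $C(\tau^2A)^{-d}$ brackets of $P$-size $\tau^2A/2$. So it suffices to check (Q2) on their endpoints, with tolerance $\tau^2A/2$.

### D.5 Proof of Theorem 6.1(1)

Take $n=\rho^{-d}$ and $Q=P_n$. We show that, for sufficiently small $\rho_j$, conditions (Q1)–(Q3) hold with probability tending to one as $j\to\infty$.

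Convex sets form a Glivenko–Cantelli class for every absolutely continuous law on $\mathbb R^d$ [14]. Applied in the Klein model, this gives (Q1).

For (Q2), Hoeffding's inequality bounds the failure probability at each endpoint by $2\exp(-\tau^8\rho^{4-d}/2)$. Since $d\ge5$, the union bound tends to zero with $\rho$.

For (Q3), fix $\alpha$. Whenever $\Lambda_i$ contains exactly one observation, choose $\sigma_i$ so that $\phi_\sigma(L_\alpha)\le0$ at that observation. Choose the other signs arbitrarily. Let $S$ be the fraction of observations that share their cell with another observation. Then
$$
\mathbb ES\le n\sum_iP(\Lambda_i)^2\le CnA^2\rho^k=C\tau^2A.
$$
So $S\le\tau A$ with probability at least $1-C\tau$.

The function $F=b_\alpha-A|\phi_\sigma(L_\alpha)|$ does not depend on $\sigma$. For $|t|\le KA$, the choice of signs and Lemma D.1(3) give
$$
P_n(F_{\alpha,\sigma}\ge t)\le P_n(F\ge t)+S,\qquad P(F\ge t)\le P(b_\alpha\ge t)-cA.
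$$
By the Dvoretzky–Kiefer–Wolfowitz inequality, $\sup_t|(P_n-P)(F\ge t)|\le\tau^2A$ with probability tending to one. This proves (Q3).

By Lemma D.5, with probability tending to one, every sample median is at distance at least $c\vartheta=c\tau^{7/4}n^{-1/d}$ from $o$. Proposition 5.1(1) and inequality (2) then give
$$
\sup_z|D(z;P_n)-D(z;P)|\ge c'\tau^{7/2}n^{-2/d},
$$
where $c'>0$ does not depend on $j$. Requiring $\rho_j$ to be so small that $a_n\le\tau_j^4$ completes the proof. ∎

### D.6 Proof of Theorem 6.1(2)

**Step 1: Two priors.** The signed measure $\frac14(\delta_\tau+\delta_{-\tau})-\frac12\delta_0$ has mass zero, and all its moments are $O(\tau^2)$. By invertibility of the Vandermonde matrix, a unique signed measure $\lambda$ on $\{l/(2j):|l|\le j\}$ has the same moments of orders $0,\dots,2j$. It is symmetric, and $\|\lambda\|\le C_j\tau^2$. Define
$$
\nu_0=\lambda^++(1-\|\lambda^+\|)\delta_0,\qquad \nu_1=\lambda^-+\tfrac14(\delta_\tau+\delta_{-\tau})+\bigl(\tfrac12-\|\lambda^-\|\bigr)\delta_0.
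$$
These are symmetric probability measures on $[-\frac12,\frac12]$ with equal moments up to order $2j$. They satisfy
$$
\int|\omega|\,d\nu_0\le C_j\tau^2,\qquad\int|\omega|\,d\nu_1\ge\tau/2.
$$

Draw independent coefficients $\omega_i$ from $\nu_0$ or from $\nu_1$, one for each cell of each $\alpha$. Summing over all these cells, set
$$
\frac{dQ}{dP}=1+\sum_i\omega_i\bigl(\mathbf 1_{\Lambda_i^+}-\mathbf 1_{\Lambda_i^-}\bigr).
$$
This defines two priors on $\mathcal Q$.

**Step 2: The medians are separated.** For sufficiently small $\rho_j$, the statements in this step hold with prior probability tending to one.

Under $\nu_0$, the law of large numbers gives $\|Q-P\|_{\rm TV}\le C_j\tau^2A=o(\vartheta^2)$. By inequality (2) and Proposition 5.1(1), $d(\mu_*(Q),o)=o(\vartheta)$.

Under $\nu_1$, condition (Q1) holds because $\|Q-P\|_{\rm TV}\le CA$. For a fixed set $E$, the difference $Q(E)-P(E)$ is a sum of $2N$ independent centered terms, each bounded by $CA\rho^k$. Hoeffding's inequality gives failure probability at most $2\exp(-c\tau^4\rho^{-k})$ at each bracket endpoint. So (Q2) holds.

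For (Q3), fix $\alpha$ and choose signs with $\sigma_i\omega_i=-|\omega_i|$. For $|t|\le KA$, let $E=\{F_{\alpha,\sigma}\ge t\}$ and $E_0=\{b_\alpha\ge t\}$. The perturbation of the density is odd, so $Q(E_0)=P(E_0)$. On $\Lambda_i^\pm$, the function $\mathbf 1_E-\mathbf 1_{E_0}$ vanishes or has the sign of $\pm\sigma_i$. Therefore
$$
Q(E)-P(E)=-\sum_{i=1}^N|\omega_i|\,P\bigl((E\triangle E_0)\cap\Lambda_i\bigr)\le-cA\rho^k\sum_{i=1}^N|\omega_i|\le-c'\tau A,
$$
by Lemma D.1(3) and the law of large numbers. Lemma D.1(5) gives $|P(E)-P(E_0)|\le C\tau^2A$. This proves (Q3).

By Lemma D.5, $d(\mu_*(Q),o)\ge c\vartheta$ under $\nu_1$.

**Step 3: The priors cannot be distinguished.** Take $n=\lfloor\rho^{-d+d/(2j)}\rfloor$, and let $n_i^\pm$ count the observations in $\Lambda_i^\pm$. The mixture law of the sample has density
$$
\prod_i\int(1+\omega)^{n_i^+}(1-\omega)^{n_i^-}\,d\nu(\omega)
$$
with respect to $P^{\otimes n}$. It is the same for $\nu=\nu_0$ and $\nu=\nu_1$ unless some cell contains more than $2j$ observations.

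Every $Q$ under consideration has $Q(\Lambda_i)=P(\Lambda_i)$. So the total variation distance between the two mixtures is at most
$$
2N\,(CnA\rho^k)^{2j+1}\le C_j\rho^2,
$$
which tends to zero for small $\rho_j$.

Given an estimator $\hat\mu$, test between the priors by comparing $d(\hat\mu,o)$ with $c\vartheta/2$. The sum of the two error probabilities is at least $1-o(1)$. By Step 2,
$$
\sup_{Q\in\mathcal Q}Q^{\otimes n}\bigl\{d(\hat\mu,\mu_*(Q))\ge c\vartheta/3\bigr\}\ge\tfrac12-o(1),
$$
uniformly over estimators.

Finally, choose $\rho_j$ so small that $\vartheta\ge\rho^{1+1/j}$. Then $\vartheta=n^{-1/d-o(1)}$, which proves part (2). ∎
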